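\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\X{\mathbb X}
\def\mc{\mathcal}
\def\Y{\mathsf Y}
\def\K{\mathsf K}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Ind{\mathrm{Ind}}
\def\Id{\mathrm{Id}}
\def\tr{\mathrm{tr}}
\def\lra{\longrightarrow}

\title{Heisenberg vertex algebra and sheaves on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The Heisenberg vertex operator algebra is categorified. States are equivariant
complexes of coherent sheaves on Grassmannians, fields are complexes in
Khovanov's Heisenberg category, and all $n$-th products are exact functors.
The vacuum, locality and operator product axioms lift to homotopy
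equivalences. We extend the construction to the vertex algebras of all
even positive definite lattices.
\end{abstract}

\section{Introduction}

This paper gives a categorification of the Heisenberg vertex operator algebra.
The space of states of this algebra is the ring $\Lambda$ of symmetric functions.
For $k>0$ let $\alpha_{-k}$ be multiplication by the power sum $p_k$, and let
$\alpha_k=k\,\partial/\partial p_k$. Put $\alpha(z)=\sum_{k\ne0}\alpha_kz^{-k-1}$
and $\partial^{(k)}=\partial^k/k!$. A state $u$ has a field
$Y(u,z)=\sum u_{(n)}z^{-n-1}$, given on monomials by the normally ordered product
$$Y(p_{k_1}\cdots p_{k_m},z)=\ :\!\partial^{(k_1-1)}\alpha(z)\cdots
\partial^{(k_m-1)}\alpha(z)\!:.$$
We take $\Lambda$ to be the integral span of the Schur functions $s_\lambda$;
it is closed under the products $u_{(n)}v$. For $N$ large compared to $u,v$,
and all $k\ge 0$,
\begin{gather}
Y(1,z)=\Id,\qquad Y(u,z)1\in u+z\Lambda[[z]],\label{eq-vac}\\
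(z-w)^NY(u,z)Y(v,w)=(z-w)^NY(v,w)Y(u,z),\label{eq-loc}\\
\partial_z^{(k)}\big((z-w)^NY(u,z)Y(v,w)\big)\big|_{z=w}=Y(u_{(N-1-k)}v,w).
\label{eq-ope}
\end{gather}
These are the vacuum axiom, locality and the operator product expansion.
They form a complete set of axioms for a vertex algebra, since the last two
together are equivalent to the Borcherds identity~\cite[Section 3]{BM}.

Khovanov~\cite{Kh1} defined a monoidal category $\mc H$ with generating objects
$Q_+,Q_-$, over a field $\Bbbk$ of characteristic $0$. It acts by induction and
restriction on
$$\mc F=\bigoplus_{n\ge 0}D^b(\Bbbk[S_n]\mbox{-mod}),\qquad K_0(\mc F)=\Lambda,$$
and its Grothendieck ring is an integral Heisenberg algebra~\cite{BSW}.
He offered $\mc H$ as a step towards Igor Frenkel's problem of categorifying
the simplest vertex operator algebra. We lift the whole structure above,
including the axioms (\ref{eq-vac})--(\ref{eq-ope}).

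Let $T$ be the two-dimensional torus with coordinates $z',z''$. It acts on
$B=\Bbbk^r$ by $z'$ and on $C=\Bbbk^s$ by $z''$. Let $G_{r,s}$ be the Grassmannian
of rank $r$ quotients of $B\oplus C$, with the universal quotient bundle $A$,
and let
$$E=[\,B\otimes\mc O\lra A\,]$$
be the resulting complex in degrees $-1,0$. Our category of \emph{states of size}
$(r,s)$ is the bounded derived category $\mc V_{r,s}$ of $T$-equivariant coherent
sheaves on $G_{r,s}$. The \emph{field} of a state $a$ is
\begin{equation}\label{eq-field}
\Y(a)=\bigoplus_{\mu,\nu}R\Gamma\big(G_{r,s},\,a\otimes\Sigma^\mu E\otimes
\Sigma^\nu(E^\vee[-1])\big)\otimes Q_{+,\mu}Q_{-,\nu}.
\end{equation}
Here $\Sigma^\mu$ is the Schur functor and $Q_{\pm,\mu}$ is the summand of a power
of $Q_\pm$ cut out by a Young idempotent. The complex $\Y(a)$ is graded by
characters of $T$. Setting $z'=z''=z$ turns it into a series in $z$ whose
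coefficients, the \emph{modes}, are endofunctors of $\mc F$. For a second state
we use the letters $w',w'',w$.

To account for twists by characters, we extend the fields and products to
$\Lambda[t^{\pm1}]$ in the usual way:
$$Y(ut^i,z)=z^iY(u,z),\qquad
(ut^i)_{(n)}(vt^j)=\sum_{l\ge0}\binom il(u_{(n+l)}v)\,t^{i+j-l}.$$

\begin{theorem}\label{thm-main}
There are objects $\mc S_\lambda$ of $\mc V_{r,s}$, indexed by partitions with
at most $r$ rows and $s$ columns, such that the following hold.
\begin{enumerate}
\item[(a)] Every object of $\mc V_{r,s}$ is obtained from the $\mc S_\lambda$ by
finitely many shifts, twists by characters and cones. The $\mc S_\lambda$ give a
basis of $K_0(\mc V_{r,s})$ over $\Z[z'^{\pm1},z''^{\pm1}]$. Denote by
$[a]\in\Lambda[t^{\pm1}]$ the image of a state $a$ under
$\mc S_\lambda\mapsto s_\lambda$ and $z',z''\mapsto t$.

\item[(b)] $\Y(a)$ acts on $K_0(\mc F)$ by $Y([a],z)$. The field of
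$\mc S_\emptyset$ is the unit object. The value of $\Y(\mc S_\lambda)$ on the
trivial $S_0$-module has no negative powers of $z$, and its constant term is the
simple module $L_\lambda$.

\item[(c)] Let $a\in\mc V_{r_1,s_1}$, $b\in\mc V_{r_2,s_2}$ and $N=r_1s_2+s_1r_2$.
The complex $\Y(a)\Y(b)$ has $N$ natural commuting endomorphisms whose Koszul
complex $\K(a,b)$ acts on $K_0(\mc F)$ by $(z-w)^NY([a],z)Y([b],w)$.
There is a natural homotopy equivalence
$$\K(a,b)\simeq\K(b,a)[N]$$
of complexes with the homological degree taken modulo $2$.

\item[(d)] For each $n\in\Z$ there is an exact bifunctor $(a,b)\mapsto a_{(n)}b$
from $\mc V_{r_1,s_1}\times\mc V_{r_2,s_2}$ to some $\mc V_{r,s}$. It vanishes for
$n\ge N$ and satisfies $[a_{(n)}b]=[a]_{(n)}[b]$. For $k\ge0$ there is a natural
homotopy equivalence
$$\partial^{(k)}\K(a,b)\simeq\Y(a_{(N-1-k)}b).$$
\end{enumerate}
\end{theorem}

The functor $\partial^{(k)}$, defined in Section~\ref{sec-ope}, lifts
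$\partial_z^{(k)}|_{z=w}$ by replacing binomial coefficients with cohomology of
line bundles on projective spaces. The equivalences in (c) and (d) hold in
$\mc H$, before acting on $\mc F$. Parts (a) and (b) are proved in
Section~\ref{sec-states}, part (c) in Section~\ref{sec-loc}, and part (d) in
Section~\ref{sec-ope}. Combining (a) and (d) gives a finiteness statement.

\begin{cor}
Each coefficient $\partial^{(k)}\K(\mc S_\lambda,\mc S_\mu)$ of an operator product
is obtained from the fields $\Y(\mc S_\nu)$ by finitely many shifts, twists and
cones. One sequence of cones serves all modes and all symmetric groups at once.
\end{cor}

The state $s_{(2)}=\frac12(p_1^2+p_2)$ is a conformal vector, of central charge
$-2$, so a Virasoro field is among the fields categorified. The reduction modulo
$2$ in (c) comes from the normalization $[\alpha_1,\alpha_{-1}]=1$, which belongs
to an odd lattice. For even lattices it disappears.

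\begin{theorem}\label{thm-lat}
Let $L$ be an even lattice of rank $d$ which contains a vector of positive norm.
Statements (a)--(d) hold for the integral lattice vertex algebra
$\Z[L]\otimes\Lambda^{\otimes d}$, with products of $d$ Grassmannians, the category
$\mc H^{\otimes d}$, and a suitable even $N$. In this case (c) is a homotopy
equivalence $\K(a,b)\simeq\K(b,a)$ of $\Z$-graded complexes.
\end{theorem}

Section~\ref{sec-lat} contains the precise definitions and the proof. The theorem
covers the basic representations of simply-laced affine Lie algebras and the
Leech lattice vertex algebra. For $L=A_1$ its charge zero part is a $\Z$-graded
categorification of the Heisenberg vertex algebra with $[\alpha_1,\alpha_{-1}]=2$.

\vspace{0.06in}

Cautis and Licata~\cite{CL} lifted the generating vertex operators of the basic
representation to complexes in a Heisenberg category, and asked for a lift of the
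entire vertex operator algebra. Fermionic vertex operators were lifted by Cautis
and Sussan~\cite{CS}, with the Clifford relations proved by Gonz\'alez~\cite{Go}.
Other approaches to the boson-fermion correspondence are in~\cite{FPS,Ti}, and
Clifford relations on derived Grassmannians appear in~\cite{JZ}. These works
concern the generating operators and their commutation relations. We know of no
earlier lift of the fields of all states together with locality and the
$n$-th products.

Several ideas used here come from elsewhere. Joyce built vertex algebras on the
homology of moduli stacks out of direct sums, scaling and a Hom complex,
see~\cite{Jo}. Liu~\cite{Liu} gave the $K$-homological version, and Lim and
Moreira~\cite{LM} treated quivers and Grassmannians. Viewing a vertex algebra as
a commutative ring with poles is due to Borcherds~\cite{Bo}. Our three-term
complex is of the kind used by Nakajima~\cite{Na} and by Carlsson and
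Okounkov~\cite{CO}. A limit of categories of equivariant sheaves on projective
spaces is used for a different categorification in~\cite{Kh2}.

Frenkel's problem does not prescribe a definition. We take it to ask for
categories and functors that lift the states, fields and products, and for
isomorphisms that lift a complete set of axioms. Section~\ref{sec-rem} records
what our construction leaves open.

\section{Fields in the Heisenberg category}

\subsection{Normal ordering in pictures}

We use the following facts from~\cite[Sections 2 and 3.3]{Kh1}. The category
$\mc H$ is Karoubian. Its morphisms are planar diagrams up to isotopy, and the
triple intersection move holds for all orientations. Crossings define actions of
$S_n$ on $Q_\pm^{n}$. A crossing and a cup give an isomorphism
\begin{equation}\label{eq-heis}
Q_+Q_-\oplus\mathbf 1\lra Q_-Q_+.
\end{equation}
On $K_0(\mc F)$ the object $Q_{+,\mu}$ acts as multiplication by $s_\mu$, and
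$Q_{-,\mu}$ acts as the adjoint operator.

Adjoin arbitrary direct sums to $\mc H$. We also allow direct sums of expressions
$V\otimes X$, where $V$ is a complex of sheaves on a variety and $X$ is an object
of $\mc H$. For a bounded complex $V$ of vector bundles put
$$P(V)=\bigoplus_n(V^{\otimes n}\otimes Q_+^n)^{S_n},\qquad
Q(V)=\bigoplus_n(V^{\otimes n}\otimes Q_-^n)^{S_n}.$$
Thus $P(V)=\bigoplus\Sigma^\mu V\otimes Q_{+,\mu}$, and likewise for $Q(V)$.
Permutations act with the Koszul sign, so $\Sym^k(W[-1])=\wedge^kW[-k]$ for a
vector bundle $W$.

\begin{lemma}\label{lem-wick}
There are natural isomorphisms of complexes
\begin{gather*}
P(V)P(V')\cong P(V\oplus V'),\qquad Q(V)Q(V')\cong Q(V\oplus V'),\\
Q(V)P(V')\cong\Sym(V\otimes V')\otimes P(V')Q(V).
\end{gather*}
\end{lemma}

\emph{Proof:} The first two follow from the decomposition
$$(V\oplus V')^{\otimes n}=\bigoplus_{i+j=n}
\Ind_{S_i\times S_j}^{S_n}(V^{\otimes i}\otimes V'^{\otimes j}).$$

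For the third, consider a partial matching with $k$ pairs between $m$ minuses and
$n$ pluses. It defines a diagram $Q_+^{n-k}Q_-^{m-k}\to Q_-^mQ_+^n$. Matched upper
endpoints are joined by cups, and the others are joined to the lower endpoints,
keeping the order among equal signs. No strand crosses itself, and two strands
cross at most once. By the triple intersection move, the morphism depends only on
the matching.

Apply (\ref{eq-heis}) repeatedly to $Q_-^mQ_+^n$, moving the minuses to the right
one at a time, starting with the rightmost. Each minus either passes all the
remaining pluses or is joined to one of them. This produces the diagram of each
matching exactly once. Hence these diagrams identify $Q_-^mQ_+^n$ with the direct
sum of their sources.

Let $d_k$ be the diagram with $k$ nested cups in the middle. It intertwines the
actions of $S_{m-k}\times S_{n-k}$, and it is fixed by the diagonal $S_k$ which
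permutes the cups. The other diagrams with $k$ cups are $\sigma d_k$, for
representatives $\sigma$ of the cosets of $S_k\times S_{m-k}\times S_{n-k}$ in
$S_m\times S_n$. (Choose $\sigma$ to preserve the order of the matched minuses and
that of the unmatched endpoints.) We get an equivariant isomorphism
$$Q_-^mQ_+^n\cong\bigoplus_k
\Ind_{S_k\times S_{m-k}\times S_{n-k}}^{S_m\times S_n}Q_+^{n-k}Q_-^{m-k}.$$
Tensor it with $V^{\otimes m}\otimes V'^{\otimes n}$ and take invariants. $\square$

\subsection{From sheaves to fields}

Set $\X(V)=P(V)Q(V^\vee[-1])$. Lemma~\ref{lem-wick} gives
\begin{equation}\label{eq-wick}
\X(V_1)\X(V_2)\cong\Sym\big(V_1^\vee\otimes V_2[-1]\big)\otimes\X(V_1\oplus V_2).
\end{equation}

A \emph{frame} is a pair $(B,C)$ of finite-dimensional representations of a split
torus. It has a Grassmannian $G(B,C)$ of quotients $A$ of $B\oplus C$ of rank
$\dim B$, a complex $E=[B\to A]$, and an equivariant derived category $\mc V(B,C)$.
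For $a\in\mc V(B,C)$ put
$$\Y(a)=R\Gamma(G(B,C),\,a\otimes\X(E)).$$
This agrees with (\ref{eq-field}). We represent $a$ by a bounded complex of
equivariant coherent sheaves and compute $R\Gamma$ by the \v Cech complex of the
Pl\"ucker charts. Quasi-isomorphisms of complexes of torus representations are
homotopy equivalences. Therefore $\Y$ is an exact functor to the homotopy category
of complexes in $\mc H$ graded by the characters of the torus.

On $G_{r,s}$ the subgroup $z'=z''$ acts trivially, so a state is a finite sum of
parts of pure weight for this subgroup. For a part of weight $e$, the $(\mu,\nu)$
term of (\ref{eq-field}) has degree $e+|\mu|-|\nu|$ in $z$, and its coefficient has
finite-dimensional cohomology. As $Q_{-,\nu}$ kills $S_n$-modules for $|\nu|>n$,
every mode preserves $\mc F$.

\begin{lemma}\label{lem-proj}
Let $f:Z\to G(B,C)$ be an equivariant morphism from a smooth projective variety.
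Let $E'\to f^*E$ be an equivariant quasi-isomorphism of bounded complexes of vector
bundles. Then $\Y(Rf_*F)\simeq R\Gamma(Z,F\otimes\X(E'))$, naturally in the
equivariant complex $F$.
\end{lemma}

\emph{Proof:} Duals and tensor powers preserve such quasi-isomorphisms. So do Schur
functors, being summands of tensor powers. Apply the projection formula to each
term of (\ref{eq-field}). $\square$

\section{Sheaves on Grassmannians}\label{sec-states}

\subsection{Standard objects}\label{sub-standard}

With Section~\ref{sec-lat} in mind, we allow quotients of any rank in this
subsection and the next. Order the basis of $U=B\oplus C$ so that the vectors of
$B$ come first. Let $G$ be the Grassmannian of rank $n$ quotients of $U$, and put
$\ell=\dim U-n$.

To a partition $\lambda$ in the $n\times\ell$ rectangle we assign a smooth
projective variety $Z$, a rank $n$ quotient $A$ of $U\otimes\mc O_Z$, and a line
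bundle $\mc L$ on $Z$. The variety is a tower of projective bundles, of the type
used by Kempf and Laksov~\cite{KL}. If $n=0$, take a point with the trivial line
bundle. Otherwise write $U=\Bbbk u\oplus U'$, where $u$ is the first basis vector
and $U'$ is spanned by the others.
\begin{itemize}
\item If $\lambda_n=0$, take the data $Z',A',\mc L'$ for $(U',n-1,\lambda)$. Put
$Z=Z'$, $A=\mc Ou\oplus A'$ and $\mc L=\mc L'$.
\item If $\lambda_n>0$, take the data for $(U',n,\lambda-1^n)$. Let $\pi:Z\to Z'$ be
the bundle of rank $n$ quotients $A$ of $\mc Ou\oplus A'$, and put
$\mc L=\pi^*\mc L'\otimes(\det A)^{-1}$.
\end{itemize}
All of this is equivariant, and $A$ defines a map $f:Z\to G$. Put
$\mc S_\lambda=Rf_*\mc L$. The subgroup $z'=z''$ acts on it with weight $-|\lambda|$.

For a symmetric polynomial $g(x_1,\dots,x_n)$ let $g(A)$ be the virtual bundle with
character $g$, and let $\phi_\lambda(g)=\chi(\mc S_\lambda\otimes g(A))\in\Z$.
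Put $y_i=x_i-1$.

\begin{prop}\label{prop-std}
$R\Gamma(\mc S_\lambda\otimes\Sigma^\nu A)$ vanishes unless $\nu\supseteq\lambda$.
For $\nu=\lambda$ it is the trivial representation $\Bbbk$ in degree $0$. Moreover,
$\phi_\lambda(s_\mu(y_1,\dots,y_n))=\delta_{\lambda,\mu}$.
\end{prop}

\emph{Proof:} We compute on $Z$ and follow its inductive construction. The case
$n=0$ is clear. By the branching rule, $\Sigma^\nu(\mc Ou\oplus A')$ is the sum of
the bundles $u^{|\nu/\kappa|}\Sigma^\kappa A'$ over horizontal strips $\nu/\kappa$.

If $\lambda_n=0$, this rule reduces the first two claims to those for $Z'$. The
third follows by setting $x_n=1$, that is, $y_n=0$.

If $\lambda_n>0$, Bott's theorem~\cite[Chapter 4]{We} gives
$$R\pi_*(\Sigma^\nu A\otimes(\det A)^{-1})=
\begin{cases}\Sigma^{\nu-1^n}(\mc Ou\oplus A')&\mbox{if }\nu_n>0,\\
0&\mbox{if }\nu_n=0.\end{cases}$$
The first two claims again follow from the branching rule. For polynomials
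$g_1,\dots,g_n$ in one variable write
$$\langle g_1,\dots,g_n\rangle=\frac{\det(g_i(x_j))}{\prod_{i<j}(x_i-x_j)},\qquad
Dg=\frac{g(x)-g(1)}{x-1}.$$
Then $s_\nu(x)=\langle x^{e_1},\dots,x^{e_n}\rangle$, where $e_i=\nu_i+n-i$.
In the determinant for $s_{\nu-1^n}(x_1,\dots,x_n,1)$ subtract the last column from
the others. The result is $\langle Dx^{e_1},\dots,Dx^{e_n}\rangle$, an expression
which is zero when $\nu_n=0$. On characters, therefore, the direct image applies $D$
to each entry. Since $D(x-1)^e=(x-1)^{e-1}$ for $e>0$ and $D1=0$, it takes
$s_\mu(y)$ to $s_{\mu-1^n}(y)$ if $\mu_n>0$ and to $0$ otherwise. The third claim
follows by induction. $\square$

\subsection{The Grothendieck group}\label{sub-groth}

Let $K$ be the kernel of $U\otimes\mc O\to A$. The diagonal of $G\times G$ has an
equivariant Koszul resolution~\cite{Ka} with terms
$$\wedge^m(K\boxtimes A^\vee)=\bigoplus_{|\kappa|=m}
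\Sigma^{\kappa^*}K\boxtimes\Sigma^\kappa A^\vee.$$
Here $\kappa$ lies in the $n\times\ell$ rectangle and $\kappa^*$ is its transpose.
Apply the resolution to $a\otimes(\det A)^\ell$. We have
$\Sigma^\kappa A^\vee\otimes(\det A)^\ell=\Sigma^\nu A$, where $\nu$ is the
complement of $\kappa$ in the rectangle. Hence every $a$ is an iterated extension
of the objects
$$R\Gamma(a\otimes\Sigma^\nu A)\otimes\mc D_\nu,\qquad
\mc D_\nu=\Sigma^{\kappa^*}K\otimes(\det A)^{-\ell}\,[\,|\kappa|\,].$$

For $a=\mc S_\lambda$, Proposition~\ref{prop-std} says that one factor is
$\mc D_\lambda$. The others are finite sums of shifts and twists of the $\mc D_\nu$
with $\nu\supsetneq\lambda$. By descending induction every $\mc D_\lambda$, and
hence every $a$, is obtained from the standard objects by shifts, twists and cones.
The classes of the standard objects are linearly independent over the character
ring, because the matrix of equivariant Euler characteristics
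$\chi(\mc S_\lambda\otimes\Sigma^\nu A)$ is unitriangular. This proves
Theorem~\ref{thm-main}(a).

We can enlarge $B$ by a new first vector, which is also added to $A$, or enlarge
$C$ by a new last vector, which is sent to $0$. Direct images under the resulting
embeddings of Grassmannians take $\mc S_\lambda$ to $\mc S_\lambda$ by construction.
They commute with $\Y$ by Lemma~\ref{lem-proj}. Thus
$$\varinjlim K_0(\mc V_{r,s})/(z'-z'')\cong\Lambda[t^{\pm1}].$$

\subsection{Fields of standard objects}\label{sub-class}

Now $n=r$. Put $\varphi(z)=\sum_{k\ne0}\alpha_{-k}z^k/k$, so that
$\partial\varphi=\alpha$. At $z'=z''=z$ the $k$-th Adams operation takes $E$ to the
class with character $z^k\sum_i(x_i^k-1)$. By the Cauchy identity, $\X(E)$ acts on
$\Lambda$ by
$$:\!\exp\sum_i\big(\varphi(zx_i)-\varphi(z)\big)\!:.$$
Taylor's formula gives
$\varphi(z+zy)-\varphi(z)=\sum_{k>0}(zy)^kY(p_k,z)/k$. Using the Cauchy identity
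again, we find that the expansion of the above operator at $x_i=1$ is
\begin{equation}\label{eq-class}
\sum_\mu z^{|\mu|}s_\mu(y_1,\dots,y_n)\,Y(s_\mu,z).
\end{equation}
The Chern characters of the $y_i$ are nilpotent. By the Riemann--Roch theorem,
Euler characteristics can therefore be computed from (\ref{eq-class}) term by term.
Since $\mc S_\lambda$ has weight $-|\lambda|$, Proposition~\ref{prop-std} shows that
$\Y(\mc S_\lambda)$ acts by $Y(s_\lambda,z)$. By (a), $\Y(a)$ acts by $Y([a],z)$ for
every $a$.

The object $\mc S_\emptyset$ is the structure sheaf of a point where $E$ is acyclic,
so $\Y(\mc S_\emptyset)\simeq\mathbf 1$. The value of $\Y(\mc S_\lambda)$ on the
trivial $S_0$-module is
$$\bigoplus_\mu R\Gamma(\mc S_\lambda\otimes\Sigma^\mu E)\otimes L_\mu,$$
and the $\mu$-th summand has degree $|\mu|-|\lambda|$ in $z$. The complex
$\Sigma^\mu E$ has $\Sigma^\mu A$ in degree $0$. Its other terms are sums of twists of
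$\Sigma^\nu A$ with $\nu\subsetneq\mu$. By Proposition~\ref{prop-std}, the $\mu$-th
summand vanishes unless $\mu\supseteq\lambda$, and it equals $L_\lambda$ for
$\mu=\lambda$. This proves Theorem~\ref{thm-main}(b).

\section{Locality}\label{sec-loc}

\subsection{A bundle on the product of two Grassmannians}

Take two frames $(B_i,C_i)$ of dimensions $(r_i,s_i)$, each with its own torus.
Let $G_i$ be the Grassmannian of quotients $A_i$ of $B_i\oplus C_i$ of rank
$r_i+m_i$. Only $m_i=0$ is needed before Section~\ref{sec-lat}. Denote the two
components of the quotient map by $\beta_i:B_i\to A_i$ and $\zeta_i:C_i\to A_i$.
On $G_1\times G_2$ the complex $H=E_1^\vee\otimes E_2$ is
$$\Hom(A_1,B_2)\lra\Hom(A_1,A_2)\oplus\Hom(B_1,B_2)\lra\Hom(B_1,A_2),$$
in degrees $-1,0,1$. Add to its middle term the trivial bundles with fibers
$$V_+=\Hom(B_1,C_2),\qquad V_-=\Hom(C_1,B_2).$$
Their total rank is $N=r_1s_2+s_1r_2$. Define a complex $\widehat H$ by the maps
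\begin{equation}\label{eq-monad}
\psi\longmapsto(\beta_2\psi,\ \psi\beta_1,\ 0,\ \psi\zeta_1),\qquad
(f,g,h_+,h_-)\longmapsto f\beta_1-\beta_2g+\zeta_2h_+.
\end{equation}
Omitting $V_\pm$ from these formulas recovers $H$. Introduce the character
$$\kappa_{12}=(\det B_1)^{s_2}(\det C_1)^{r_2},$$
and define $\kappa_{21}$ by exchanging the indices.

\begin{prop}\label{prop-monad}
$\widehat H$ is quasi-isomorphic to a vector bundle $W_{12}$ of rank $N+m_1m_2$ in
degree $0$. There are equivariant isomorphisms
$$W_{12}^\vee\cong W_{21},\qquad
\det W_{12}\cong\kappa_{21}\kappa_{12}^{-1}(\det E_1)^{-m_2}(\det E_2)^{m_1}.$$
\end{prop}

\emph{Proof:} The first map in (\ref{eq-monad}) is injective on every fiber, since
$B_1\oplus C_1$ surjects onto $A_1$. The second is surjective, since $B_2\oplus C_2$
surjects onto $A_2$. So the middle cohomology $W_{12}$ is a vector bundle and there
is no other cohomology. Its rank and determinant are those of
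$H\oplus V_+\oplus V_-$, which gives the stated formulas.

Pair the middle terms of the complexes for $(1,2)$ and $(2,1)$ by
$$\tr(ff')-\tr(gg')+\tr(h_+h'_-)+\tr(h_-h'_+),$$
and pair the outer terms by the trace. The image of $\psi$ pairs with
$(f',g',h'_+,h'_-)$ to give $\tr\,\psi(f'\beta_2-\beta_1g'+\zeta_1h'_+)$.
Thus the first map of either complex is the transpose of the second map of the
other. The complexes are dual, and so are their cohomology bundles. $\square$

\subsection{Koszul complexes}\label{sub-koszul}

Let $m_1=m_2=0$, and let $a,b$ be states on $G_1,G_2$. Write $\check C$ for the
total complex of the \v Cech bicomplex on $G_1\times G_2$. By (\ref{eq-wick}) there
is an isomorphism of complexes
\begin{equation}\label{eq-prod}
\Y(a)\Y(b)\cong\check C\big((a\boxtimes b)\otimes R\otimes\X(E_1\oplus E_2)\big),
\qquad R=\Sym(H[-1]).
\end{equation}
Here $R$ is a sheaf of commutative differential graded algebras, with generators
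in degrees $0,1,2$.

Choose bases of weight vectors in $V_+$ and $V_-$. A basis vector $\theta\in V_+$
gives a closed section $\zeta_2\theta$ of $R$ of degree $2$. Let $\xi_\theta$ be
multiplication by this section. A basis vector $\eta\in V_-$ gives a linear function
on the generators of degree $0$, namely the $\eta$-coordinate of $\psi\zeta_1$.
Extend it to a derivation $\xi_\eta$ of $R$ which kills the other generators.

These $N$ operators have even degree and commute with each other. They also
commute with the differential $d$ of $R$. For $\xi_\eta$ this holds because the
derivation $[d,\xi_\eta]$ vanishes on generators. Through (\ref{eq-prod}) they become
commuting endomorphisms of $\Y(a)\Y(b)$, natural in $a$ and $b$.

By (\ref{eq-monad}), $\Sym(\widehat H[-1])$ is the tensor product of $R$ and the
exterior algebra of $V_+\oplus V_-$. With suitable signs of the generators, its
differential is
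$$d+\sum_\theta\xi_\theta\frac{\partial}{\partial\theta}+\sum_\eta\eta\,\xi_\eta.$$
This is the Koszul complex of our operators. We normalize its grading by setting
$$\K(a,b)=\kappa_{12}\,\check C\big((a\boxtimes b)\otimes\Sym(\widehat H[-1])\otimes
\X(E_1\oplus E_2)\big).$$
For the frames in Theorem~\ref{thm-main}, the spaces $V_+$ and $V_-$ have weights
$w''/z'$ and $w'/z''$. Passing from $\Y(a)\Y(b)$ to $\K(a,b)$ therefore multiplies
the action on $K_0(\mc F)$ by
$$(z'-w'')^{r_1s_2}(z''-w')^{s_1r_2},$$
which specializes to $(z-w)^N$.

Let $\iota:G_1\times G_2\to G(B_1\oplus B_2,C_1\oplus C_2)$ be the direct sum of
quotients. Define
\begin{equation}\label{eq-star}
a*b=\bigoplus_{k=0}^N\kappa_{12}\,\iota_*\big((a\boxtimes b)\otimes
\wedge^kW_{12}\big)[-k].
\end{equation}
This object is equivariant for the product of the two tori.

\begin{prop}\label{prop-star}
There is a natural homotopy equivalence $\K(a,b)\simeq\Y(a*b)$ and a natural
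isomorphism $(a*b)*c\cong a*(b*c)$. The $k$-th summand of $a*b$ is naturally
isomorphic to the $(N-k)$-th summand of $b*a$, shifted by $[N-2k]$.
\end{prop}

\emph{Proof:} By Proposition~\ref{prop-monad}, $\Sym^k(\widehat H[-1])$ is
quasi-isomorphic to $\wedge^kW_{12}[-k]$. Since $\iota^*E=E_1\oplus E_2$,
Lemma~\ref{lem-proj} gives the first claim.

The complex $\widehat H$ is additive in each of the two framed quotients, and
$\kappa$ is multiplicative in each frame. Hence both triple products are the direct
image from $G_1\times G_2\times G_3$ of
$$(a\boxtimes b\boxtimes c)\otimes\bigotimes_{i<j}\kappa_{ij}\Sym(W_{ij}[-1]).$$

Finally, Proposition~\ref{prop-monad} gives
$$\kappa_{12}\wedge^kW_{12}\cong\kappa_{12}\det W_{12}\otimes\wedge^{N-k}W_{12}^\vee
\cong\kappa_{21}\wedge^{N-k}W_{21}.\qquad\square$$

With degrees taken modulo $2$ we obtain
$$\K(a,b)\simeq\Y(a*b)\simeq\Y(b*a)[N]\simeq\K(b,a)[N],$$
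which proves Theorem~\ref{thm-main}(c).

\section{Operator product expansion}\label{sec-ope}

For $i,j\in\Z$ and $p,q\ge0$ consider the graded vector spaces
$$\mathsf B'(i,p)=H^*(\PP^p,\mc O(-i-1))[p],\qquad
\mathsf B''(j,q)=H^*(\PP^q,\mc O(j-q)).$$
Each is concentrated in one degree. Their Euler characteristics are $\binom ip$ and
$\binom jq$.

Let $\Phi$ be a complex in $\mc H$ graded by monomials in $z',z'',w',w''$. Write
$\Phi=\bigoplus z'^iz''^j\Phi_{ij}$, where $\Phi_{ij}$ is graded by monomials in
$w',w''$. Define
\begin{equation}\label{eq-der}
\partial^{(k)}\Phi=\bigoplus_{p+q=k}\ \bigoplus_{i,j}w'^{\,i-p}w''^{\,j-q}\,
\mathsf B'(i,p)\otimes\mathsf B''(j,q)\otimes\Phi_{ij}.
\end{equation}
Since $\sum_{p+q=k}\binom ip\binom jq=\binom{i+j}k$, this functor lifts
$\partial_z^{(k)}|_{z=w}$. For $\Phi=\Y(F)$ no convergence question arises, because
each matrix coefficient of $\Phi$ on $K_0(\mc F)$ is a Laurent polynomial.

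The functor $\partial^{(k)}$ can be realized on sheaves. Let
$B=B_1\oplus B_2$ and $C=C_1\oplus C_2$, with $T\times T$ acting on
$B_1,C_1,B_2,C_2$ by $z',z'',w',w''$. Put
$$B^+=B_1^{\oplus(k+1)}\oplus B_2,\qquad C^+=C_1^{\oplus(k+1)}\oplus C_2.$$
We view $(B^+,C^+)$ as a frame for the diagonal torus $T$, with coordinates
$w',w''$. After ordering the bases, $\mc V(B^+,C^+)$ is one of the categories
$\mc V_{r,s}$.

\begin{prop}\label{prop-taylor}
There is an exact functor $\tau^{(k)}:\mc V(B,C)\to\mc V(B^+,C^+)$ and a natural
homotopy equivalence $\Y(\tau^{(k)}F)\simeq\partial^{(k)}\Y(F)$.
\end{prop}

\emph{Proof:} Fix $p,q$ with $p+q=k$. Over $\PP^p\times\PP^q$ take the principal
bundle $\mc P$ for the first copy of $T$ whose line bundles associated to $z'$ and
$z''$ are $\mc O(-1,0)$ and $\mc O(0,1)$. Form the associated Grassmann bundle
$$\widetilde G=(\mc P\times G(B,C))/T.$$
An equivariant complex $F$ on $G(B,C)$ gives a complex $\widetilde F$ on
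$\widetilde G$. The tori are commutative, so $T\times T$ still acts on $\widetilde G$
and $\widetilde F$, through the factor $G(B,C)$.

By flat base change, the direct image of $\widetilde F$ to $\PP^p\times\PP^q$ is
$$\bigoplus_{i,j} z'^iz''^jR\Gamma(F)_{ij}\otimes\mc O(-i,j).$$
Apply this to the coefficients of $F\otimes\X(E)$. We get
\begin{equation}\label{eq-twist}
R\Gamma\big(\widetilde G,\,\widetilde F(-1,-q)\otimes\X(\widetilde E)\big)[p]\simeq
\bigoplus_{i,j}z'^iz''^j\,\mathsf B'(i,p)\otimes\mathsf B''(j,q)\otimes\Y(F)_{ij}.
\end{equation}

Now restrict to the diagonal torus. On $\widetilde G$ we have
$\widetilde E=[\widetilde B\to\widetilde A]$ and a surjection
$\widetilde B\oplus\widetilde C\to\widetilde A$, where
$$\widetilde B=B_1(-1,0)\oplus B_2,\qquad\widetilde C=C_1(0,1)\oplus C_2.$$
The homogeneous coordinates, padded with zeros, make $\widetilde B$ a subbundle of
$B^+\otimes\mc O$ and $\widetilde C$ a quotient of $C^+\otimes\mc O$. This is the
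reason for the opposite signs in the choice of $\mc P$. Form the pushout
$$A^+=\big((B^+\otimes\mc O)\oplus\widetilde A\big)/\widetilde B.$$
It is a vector bundle, and it is generated by $B^+\oplus C^+$. The map
$$[\widetilde B\to\widetilde A]\lra[B^+\otimes\mc O\to A^+]$$
is injective with acyclic cokernel. In particular, the two complexes have the same
rank. So $A^+$ defines an equivariant morphism $f:\widetilde G\to G(B^+,C^+)$,
together with a quasi-isomorphism $\widetilde E\to f^*E$. Put
$$\tau^{(k)}F=\bigoplus_{p+q=k}w'^{-p}w''^{-q}\,Rf_*\big(\widetilde F(-1,-q)\big)[p].$$
Lemma~\ref{lem-proj} and (\ref{eq-twist}) identify the field of this object with
(\ref{eq-der}). $\square$

\vspace{0.06in}

Define the products by
$$a_{(N-1-k)}b=\tau^{(k)}(a*b)\ \mbox{ for }k\ge0,\qquad
a_{(n)}b=0\ \mbox{ for }n\ge N.$$
Propositions~\ref{prop-star} and~\ref{prop-taylor} give
$\Y(a_{(N-1-k)}b)\simeq\partial^{(k)}\K(a,b)$.

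It remains to compute the classes. By (c), equation (\ref{eq-loc}) holds with this
$N$ for all Schur functions in the two rectangles. Hence $[a]_{(n)}[b]=0$ for
$n\ge N$. Also (\ref{eq-ope}) holds for these Schur functions, and by the Leibniz
rule it holds for $u=[a]$, $v=[b]$. Using (b), we obtain
$$Y([a_{(N-1-k)}b],w)=Y([a]_{(N-1-k)}[b],w).$$
The map $Y$ is injective on $\Lambda[t^{\pm1}]$, as one sees by applying a field to
$1$ and taking the lowest power of $w$. The proof of Theorem~\ref{thm-main} is
complete.

\section{Lattice vertex algebras}\label{sec-lat}

\subsection{States and fields}

Let $L$ be as in Theorem~\ref{thm-lat}. Extend a primitive vector $e_1$ of positive
norm to a basis $e_1,\dots,e_d$, and add a large multiple of $e_1$ to the other basis
vectors. Then all $g_{ij}=(e_i,e_j)$ are nonnegative. The number $g=\sum_{i,j}g_{ij}$
is even. For $\gamma=\sum\gamma_ie_i$ and $\delta=\sum\delta_ie_i$ put
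$$\epsilon(\gamma,\delta)=\sum_{i<j}g_{ij}\gamma_i\delta_j.$$
Then $\epsilon(\gamma,\delta)-\epsilon(\delta,\gamma)\equiv(\gamma,\delta)$ modulo $2$.

We recall the fields on $\Z[L]\otimes\Lambda^{\otimes d}$, see~\cite[Chapter 5]{Kac}.
Superscripts indicate the tensor factor. On the summand
$e^\delta\otimes\Lambda^{\otimes d}$ put
$$\varphi_i(z)=(e_i,\delta)\log z+\sum_{k>0}\frac1k\Big(\alpha^i_{-k}z^k-
\sum_jg_{ij}\alpha^j_kz^{-k}\Big).$$
On this summand the field of $e^\gamma p^{i_1}_{k_1}\cdots p^{i_m}_{k_m}$ is
\begin{equation}\label{eq-latfield}
(-1)^{\epsilon(\gamma,\delta)}e^\gamma:\!\exp\Big(\sum_i\gamma_i\varphi_i(z)\Big)
\prod_{l=1}^m\partial^{(k_l-1)}\partial\varphi_{i_l}(z)\!:.
\end{equation}

Fix a size $(r,s)$ and a \emph{charge} $\gamma$ with $-r\le\gamma_i\le s$. Take the
product over $i$ of the Grassmannians of quotients $A^i$ of $B\oplus C$ of rank
$r+\gamma_i$. Its $T$-equivariant derived category is the category
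$\mc V^\gamma_{r,s}$ of states. It carries complexes $E^i=[B\to A^i]$ of rank
$\gamma_i$. The standard objects are the external products
$\mc S_{\lambda^1}\boxtimes\dots\boxtimes\mc S_{\lambda^d}$, and we assign to them the
classes $e^\gamma s_{\lambda^1}\otimes\dots\otimes s_{\lambda^d}$.

Fields act on the direct sum, over $\delta\in L$, of copies of the derived category
of modules over all products $S_{n_1}\times\dots\times S_{n_d}$. Let $P_j,Q_j$ denote
$P,Q$ in the $j$-th factor of $\mc H^{\otimes d}$. Let $M_{ij}$ be a graded vector space
of dimension $g_{ij}$. We place it in degree $1$ if $i<j$, in degree $-1$ if $i>j$, and
half in each of these degrees if $i=j$. Fix isomorphisms $M_{ij}^\vee\cong M_{ji}$. Put
\begin{gather*}
\X(E)=\bigotimes_jP_j(E^j)\,Q_j\Big(\bigoplus_i(E^i)^\vee\otimes M_{ij}\Big),\\
J(E,\delta)=\Big(\bigotimes_i(\det E^i)^{(e_i,\delta)}\Big)[\epsilon(\gamma,\delta)].
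\end{gather*}
The shifted line bundle $J(E,\delta)$ takes sums in either argument to tensor products.
The field of $a\in\mc V^\gamma_{r,s}$ has the component
$$\Y(a)_\delta=R\Gamma\big(a\otimes J(E,\delta)\otimes\X(E)\big)$$
from the $\delta$-th copy to the $(\gamma+\delta)$-th copy. For two states we take
$$N=g(r_1s_2+s_1r_2).$$

\subsection{Proof of Theorem~\ref{thm-lat}}

Sections~\ref{sub-standard} and~\ref{sub-groth} allowed quotients of any rank.
Taking the external product of the resolutions of the diagonals proves (a).

Let $x_{il}$, for $1\le l\le r+\gamma_i$, be the character variables of $A^i$.
Then $J(E,\delta)\otimes\X(E)$ acts on the Grothendieck group by
$$(-1)^{\epsilon(\gamma,\delta)}e^\gamma:\!\exp\sum_i\Big(\gamma_i\varphi_i(z)+
\sum_l\big(\varphi_i(zx_{il})-\varphi_i(z)\big)\Big)\!:.$$
The determinants account for the logarithms in $\varphi_i$. Expand at $x_{il}=1$ as in
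Section~\ref{sub-class}, and use (\ref{eq-latfield}) and Proposition~\ref{prop-std}.
This shows that the standard objects have the required fields. On the vacuum module
$J(E,0)$ is trivial and all nonconstant terms of the $Q_j$ vanish. So the last
paragraph of Section~\ref{sub-class} applies to each factor, and (b) follows.

Let $a,b$ have charges $\gamma,\gamma'$. By Lemma~\ref{lem-wick},
$\Y(a)_{\gamma'+\delta}\Y(b)_\delta$ is the \v Cech complex of
$$(a\boxtimes b)\otimes J(E_1,\gamma')\otimes
\Sym\Big(\bigoplus_{i,j}H^{ij}\otimes M_{ij}\Big)\otimes
J(E_1\oplus E_2,\delta)\otimes\X(E_1\oplus E_2),$$
where $H^{ij}=(E_1^i)^\vee\otimes E_2^j$. The symmetric algebra is taken on a sum of
$g$ odd shifts of complexes of type $H$. The construction of Section~\ref{sub-koszul}
on each of them gives $N$ commuting operators of even degree in total. Their Koszul
complex is obtained by replacing $H^{ij}$ with $\widehat H^{ij}$. Twist it by
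$\kappa_{12}^g$ to get $\K(a,b)$; the class is then multiplied by $(z-w)^N$.
As in Proposition~\ref{prop-star}, $\K(a,b)\simeq\Y(a*b)$, where now
$$a*b=\kappa_{12}^g\,\iota_*\big((a\boxtimes b)\otimes J(E_1,\gamma')\otimes
\Sym\,\Theta_{12}\big),\qquad\Theta_{12}=\bigoplus_{i,j}W^{ij}_{12}\otimes M_{ij}.$$

The graded bundle $\Theta_{12}$ lies in odd degrees, and
$\Theta_{12}^\vee\cong\Theta_{21}$ by Proposition~\ref{prop-monad}. Multiplication into
the top power is a perfect pairing, so
$$\Sym\,\Theta_{12}\cong\Sym\,\Theta_{21}\otimes\Sym^{\rm top}\Theta_{12}.$$
The bundle $W_{12}^{ij}$ has rank $r_1s_2+s_1r_2+\gamma_i\gamma'_j$. The top power
therefore lies in degree
$$\sum_{i<j}g_{ij}(\gamma_i\gamma'_j-\gamma_j\gamma'_i)=
\epsilon(\gamma,\gamma')-\epsilon(\gamma',\gamma).$$
Together with the determinant formula of Proposition~\ref{prop-monad}, this gives
$$\Sym^{\rm top}\Theta_{12}\cong\kappa_{21}^g\kappa_{12}^{-g}\,
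J(E_2,\gamma)\otimes J(E_1,\gamma')^{-1}.$$
Hence $a*b\cong b*a$ with no shift of degree, which proves (c).

Lemma~\ref{lem-proj} remains valid for the new fields, since a quasi-isomorphism
induces an isomorphism of determinants. In the proof of
Proposition~\ref{prop-taylor}, twist the whole product of Grassmannians by $\mc P$ and
form the pushout for each $A^i$. This preserves the ranks of the $E^i$, and so
preserves the charge. The rest of Section~\ref{sec-ope} applies without change and
proves (d). $\square$

\section{Remarks on the construction}\label{sec-rem}

\subsection{First examples}

The current $\alpha(z)$ is lifted by $a=\mc S_{(1)}=\mc O(-1)$ on $G_{1,1}=\PP^1$.
Here $E$ resolves the structure sheaf of a point $o$. For the pair $(a,a)$ we have
$N=2$. Ignoring characters, $W_{12}$ is a rank two bundle on $\PP^1\times\PP^1$ which
fits into an exact sequence
$$0\lra\mc O\lra W_{12}\lra\mc I_{(o,o)}\lra0,$$
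where $\mc I_{(o,o)}$ is the ideal sheaf of the point $(o,o)$. Its duality with $W_{21}$
lifts the relation $(z-w)^2[\alpha(z),\alpha(w)]=0$. The alternating sum of its exterior
powers is the class of a point, which recovers $[\alpha_1,\alpha_{-1}]=1$.

The vacuum state $\mathbf 1=\Bbbk$ has size $(0,0)$. The definitions give
$a_{(-1)}\mathbf 1\cong a\cong\mathbf 1_{(-1)}a$, while $a_{(n)}\mathbf 1=0$ for $n\ge0$
and $\mathbf 1_{(n)}a=0$ for $n\ne-1$. The functors
$a\mapsto a_{(-k-1)}\mathbf 1=\tau^{(k)}a$ lift the divided powers of the translation
operator. For them, Proposition~\ref{prop-taylor} lifts the rule that translating a
state differentiates its field.

\subsection{What remains open}

The functors $a_{(n)}b$ depend on the sizes of $a$ and $b$, through $N$. Enlarging a
size leaves the class $[a_{(n)}b]$ unchanged, but may change the object. Thus the
products are defined on the system of categories $\mc V_{r,s}$, and we do not claim
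that they descend to its direct limit. Nor do we give coherence axioms for the
isomorphisms in Theorem~\ref{thm-main}.

Our modes are homotopy equivalent to direct sums of shifts of the objects
$Q_{+,\mu}Q_{-,\nu}$. Cups and crossings enter through the locality maps.
The complexes of~\cite{CL,CS,Go} have a further differential, built from adjunction
maps. We don't know whether locality for arbitrary states can be made compatible
with such a differential.

\end{document}
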